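# The Gluon Propagator in the Coulomb Gauge at Two Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the two-loop divergences and the complete two-loop momentum dependence of the static propagators of Yang–Mills theory in the Coulomb gauge. The instantaneous part of the time-time propagator renormalizes multiplicatively, with anomalous dimension $4a+(\frac73\pi^2-\frac{200}{27})a^2$, where $a=g^2C_G/16\pi^2$. We give the corresponding results for the ghost and, through the Slavnov–Taylor identity, for the equal-time transverse gluon. The screening part at zero frequency follows from a minimum principle which contains no energy integrals. The instantaneous and screening parts add up to the two-loop coefficient $34/3$ of the $\beta$-function.

PACS: 11.15.Bt; 11.10.Gh

Keywords: Coulomb gauge; Gluon propagator; Two-loop renormalization

## 1. Introduction

In the Coulomb gauge the time-time propagator is the sum of an instantaneous part and a vacuum polarization part,
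$$K^2D_{00}(k_0,K)=V(K)+P(k_0,K).\tag{1}$$
The first gives the colour-Coulomb potential and antiscreens. The second screens. At one loop their divergences give Khriplovich's decomposition $\beta_0=4-\frac13$ [1].

Andraši [2] obtained all the one-loop propagators with their finite parts. Watson and Reinhardt [3] derived them by differential equations, and the equal-time functions were studied to the same order in [4], [5]. Cucchieri and Zwanziger [6] pointed out that a two-loop logarithm is needed to fix the scale of their colour-Coulomb potential. At two loops, however, individual Feynman graphs have ambiguous energy integrals. Work at this order has concerned their cancellation [7], [8] and the leading pole of the quark self-energy [9]. To our knowledge neither the two-loop gluon and ghost anomalous dimensions nor the two-loop $\beta$-function has been calculated in this gauge.

Here we calculate them. In particular, the two-loop counterpart of Khriplovich's decomposition is, in minimal subtraction,
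$$\beta_1=\Big(\frac{7\pi^2}{3}-\frac{200}{27}\Big)+\Big(\frac{506}{27}-\frac{7\pi^2}{3}\Big)=\frac{34}{3}.\tag{2}$$
The two brackets come from separate calculations of $V$ and $P$, so the agreement with the covariant value [10] tests both. The propagators are collected in Section 6.

## 2. The Coulomb gauge in the Hamiltonian formalism

We work in $n=3-2\varepsilon$ space dimensions, with $\mathbf A$ transverse and $(T^c)^{ab}=if^{acb}$. The Faddeev–Popov operator is $M=-\nabla^2-W$, where $W=-igT^c\mathbf A^c\cdot\nabla$. With $G_0=(-\nabla^2)^{-1}$,
$$M^{-1}=\sum_{m\ge0}(G_0W)^mG_0,\qquad \mathcal K\equiv M^{-1}(-\nabla^2)M^{-1}=\sum_{m\ge0}(m+1)(G_0W)^mG_0.\tag{3}$$
Let $t_p$ project transversely to $\mathbf p$. Omitting $\delta^{ab}$, we define three form factors by equal-time vacuum averages,
$$\langle AA\rangle=\frac{z(K)}{2K}\,t_K,\qquad\langle M^{-1}\rangle=\frac{d(K)}{K^2},\qquad\langle\mathcal K\rangle=\frac{V(K)}{K^2}.\tag{4}$$

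In the presence of a static classical source $\rho$ for $A_0$, the Christ–Lee Hamiltonian [11] is the quadratic form
$$\frac12\int d[A]\det M\int d^nx\,\Big\{|\mathbf E\Psi|^2+|\nabla M^{-1}(\rho+\rho_g)\Psi|^2+\tfrac12F_{ij}^2|\Psi|^2\Big\},\tag{5}$$
where $\mathbf E=-i\delta/\delta\mathbf A$ and $\rho_g^a=-gf^{abc}\mathbf A^b\cdot\mathbf E^c$. To second order in $\rho$ the ground-state energy shifts by $\frac12\rho D_{00}(0,K)\rho$. First- and second-order perturbation theory give the two terms of (1); see eqs. (2.10)–(2.15) of [6].

Write $\Psi=|\Psi|e^{i\chi}$. Separating real and imaginary parts turns (5) into the source-free energy of $|\Psi|$ plus a term quadratic in $\rho$ and $\chi$. The source-free energy is stationary at the vacuum, so to second order $|\Psi|$ may be replaced by the vacuum functional. Therefore
$$\rho D_{00}(0,K)\rho=\min_\chi\big\langle \mathbf E^2+(\rho+\rho_g)\,\mathcal K\,(\rho+\rho_g)\big\rangle,\qquad \mathbf E=\frac{\delta\chi}{\delta\mathbf A}.\tag{6}$$
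Space integrations are understood, and $\rho_g$ now contains this real field $\mathbf E$.

Equation (6) is a form of Hylleraas's variational principle [12], analogous to Thomson's principle in electrostatics. It includes the operator ordering exactly. To order $g^4$ we need only $\langle AA\rangle$ to order $g^2$ and $\langle AAA\rangle$ to order $g$. The Christ–Lee terms do not yet affect these two functions.

## 3. The equal-time functions to order $g^2$

We set $K=1$ and normalize the bare coupling $a$ by
$$g^2C_G\int_p f\equiv g^2C_G\int\frac{d^np}{(2\pi)^n}f=8a\int_0^\infty dp\,p^{2-2\varepsilon}\,\bar f,\tag{7}$$
where $\bar f$ is the angular average. Minimal subtraction is then the $\overline{\rm MS}$ scheme at $\ln(4K^2/\mu^2)=2$.

### The one-loop integrals

Put $D_p=1/2p$, $\mathbf p'=\mathbf p+\mathbf K$ and $\eta=(p'-p)/(p'+p)$. We need
$$\begin{aligned}
a\sigma&=g^2C_G\int_pD_p\frac{\mathbf Kt_p\mathbf K}{p'^2},&\sigma&=\frac43\Big(\frac1\varepsilon+\frac13\Big)+O(\varepsilon),\\
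a\alpha\,t_K&=g^2C_G\int_pD_p\frac{t_Kt_pt_K}{p'^2},&\alpha&=\frac43\Big(\frac1\varepsilon+\frac73\Big)+O(\varepsilon),\\
a\omega&=g^2C_G\int_pD_p\,\eta^2\,{\rm tr}(t_pt_{p'}),\quad&\omega&=\frac1{3\varepsilon}+O(1).
\end{aligned}\tag{8}$$
The first two are contained in eqs. (28), (29) of [2]. The pole of $\omega$ follows from $\eta\simeq\mathbf K\cdot\mathbf p/2p^2$.

### The three-gluon function

Let $\mathbf p_1+\mathbf p_2+\mathbf p_3=0$ form a triangle with perimeter $S$ and area $\Delta$. We also write $(p_1,p_2,p_3)=(r,p,q)$ and $c=\hat{\mathbf p}\cdot\hat{\mathbf q}$. For real polarizations $e_i$, integration over the time of the cubic vertex gives
$$\langle A_1A_2A_3\rangle=-igf^{a_1a_2a_3}\,\mathcal G\,\Gamma,\qquad\mathcal G=\frac1{4p_1p_2p_3S},\tag{9}$$
$$\Gamma=(e_1\cdot e_2)\,(\mathbf p_1-\mathbf p_2)\cdot e_3+\text{cyclic}.$$

Choose one polarization of each gluon in the plane of the triangle and $n-2$ normal to it. If gluon $i$ is polarized in the plane and the others along a common normal, then $\Gamma=4\Delta/p_i$. If all three are in the plane, then $\Gamma=-2\Delta\sum p_i^2/(p_1p_2p_3)$. The other components vanish. Hence
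$$\Sigma\equiv\sum_{\rm pol}\Gamma^2=16\Delta^2\Big[(n-2)\sum_i\frac1{p_i^2}+\frac{(\sum p_i^2)^2}{4p_1^2p_2^2p_3^2}\Big],\tag{10}$$
$$\sum_{\rm pol}\Gamma\,(e_2\cdot e_3)\,e_1=2B\,t_r\mathbf p,\qquad B=n-2+c^2-\frac{cr^2}{pq}.\tag{11}$$

### The transverse propagator

By eqs. (62)–(64) of [4], $z=1+az_1$ with
$$az_1=a\Big(\frac4{15\varepsilon}+\frac{68}{225}\Big)+\frac{g^2C_G}{8(n-1)}\int_p\frac{(S+1)\Sigma}{pq\,S^2}\bigg|_{r=1}.\tag{12}$$
The finite part of the last integral was left unevaluated in [4]. Appendix B gives
$$z_1=\frac1\varepsilon+\frac{13\pi^2}{12}-\frac{91}{9}.\tag{13}$$

## 4. The instantaneous part to order $g^4$

The method for extracting poles is derived in Appendix A. From here on, coefficients of $a^2$ are given up to finite terms. Each irreducible coefficient is a simple pole $s/\varepsilon$ plus a combination of
$$\hat\sigma=\frac1\varepsilon\Big(\sigma-\frac2{3\varepsilon}\Big),\qquad\hat\omega=\frac1\varepsilon\Big(\omega-\frac1{6\varepsilon}\Big).\tag{14}$$
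For a term $g^4C_G^2\int_p\int_q(\cdots)$, we denote by $I$ its integrand at loop momenta much larger than $K$, averaged over the direction of $\mathbf K$.

The average of (3) has four irreducible two-loop contractions.

### The two insertions

The correction to the gluon line ($m=2$) inserts $z_1p^{-2\varepsilon}$ into $\sigma$. The nested contraction ($m=4$) inserts $\sigma p'^{-2\varepsilon}$. By (A2) they give, respectively,
$$\hat\sigma+\frac1\varepsilon\Big(\frac{13\pi^2}{18}-\frac{176}{27}\Big),\qquad\frac43\hat\sigma+\frac{16}{27\varepsilon}.\tag{15}$$

### The crossed graph

Here $m=4$, the colour factor is $C_G^2/2$, and the integrand is
$$\frac12D_pD_q\frac{[\mathbf Kt_p(\mathbf K+\mathbf q)]\,[(\mathbf K+\mathbf p)t_q\mathbf K]}{(\mathbf K+\mathbf p)^2(\mathbf K+\mathbf p+\mathbf q)^2(\mathbf K+\mathbf q)^2}.$$
Every subintegration converges, because the ghost momenta factor out as in Taylor's argument [13]. Since $\mathbf qt_pt_q\mathbf p=-pq\,c(1-c^2)$, eq. (A5) gives
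$$I_\times=-\frac{D_pD_q}{2n}\frac{c(1-c^2)}{pq\,r^2},\qquad s=\frac4{27}.\tag{16}$$

### The three-gluon graph

Here $m=3$. Using (9) and $f^{abc}T^cT^bT^a=-iC_G^2/2$, the integrand is
$$-\frac12\mathcal G\sum_{\rm pol}\Gamma\,\frac{(e_3\cdot\mathbf K)\,[e_1\cdot(\mathbf K+\mathbf q)]\,(e_2\cdot\mathbf K)}{(\mathbf K+\mathbf q)^2(\mathbf K-\mathbf p)^2}.$$
It also has no subdivergence. From (11), (A4) and (B4),
$$I_3=\frac{\mathcal G}{n}\frac{(1-c^2)B}{r^2},\qquad s=\frac{Y_2}{3}=\frac{82}{27}-\frac{\pi^2}4.\tag{17}$$

### The sums

We add the reducible term $\sigma^2$, which has $m=4$. The weights in (3) then give
$$d=1+a\sigma+a^2\Big[\sigma^2+\frac73\hat\sigma+\frac1\varepsilon\Big(\frac{17\pi^2}{36}-\frac{74}{27}\Big)\Big],\tag{18}$$
$$V=1+3a\sigma+a^2\Big[5\sigma^2+\frac{29}3\hat\sigma+\frac1\varepsilon\Big(\frac{7\pi^2}{6}-\frac{100}{27}\Big)\Big].\tag{19}$$

## 5. The screening part to order $g^4$

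Let $\varphi=G_0\rho$ have wave number $K$ and a fixed colour direction with generator $T$. Normalize it by $\int(\nabla\varphi)^2=1$. Then $P(0,K)$ is the minimum of
$$\big\langle\mathbf E^2+2\rho\mathcal K\rho_g+\rho_g\mathcal K\rho_g\big\rangle.\tag{20}$$

We have $\varphi\rho_g=\xi\cdot\mathbf E$, where $\xi=\Xi\mathbf A$ is the transverse part of $ig\varphi T\mathbf A$. At lowest order $\chi$ is quadratic, so $\mathbf E=Q\mathbf A$ with $Q$ symmetric. Varying ${\rm tr}(Q^2D+2Q\Xi D)$ gives $QD+DQ=D\Xi-\Xi D$. Thus
$$Q_{p'p}=-\eta\,\Xi_{p'p}.\tag{21}$$
Call the resulting field and charge $\mathbf E_2$ and $\rho_2$. They satisfy $\langle\mathbf E_2^2\rangle=-\varphi\langle\rho_2\rangle=a\omega$, so that $P=-a\omega$ at one loop.

At order $g^2$, $\chi$ acquires a cubic term $\chi_3$. A linear term is excluded because no transverse vector can be formed from $\mathbf K$. Terms of order $g^3$ in $\chi$ do not affect (20) at order $g^4$, since (21) is stationary. Five contributions remain.

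To find their integrands $I$ we replace $\varphi$ by $\mathbf w\cdot\mathbf x$, with $\mathbf w$ a unit vector. A constant $\varphi$ has no effect, by colour invariance. Let $T_i$ be $T$ acting on the $i$th index of $f^{abc}$. Omitting plane waves,
$$\begin{aligned}
\mathbf E_2&=-g\frac{\mathbf w\cdot\mathbf p}{2p^2}T\mathbf A,\qquad W\varphi=igT\,\mathbf w\cdot\mathbf A,\\
\rho_2^a&=\frac{g^2}4\int_p\int_q\Big[\Big(\frac{\mathbf w\cdot\mathbf p}{p^2}T_2-\frac{\mathbf w\cdot\mathbf q}{q^2}T_3\Big)f\Big]^{abc}\mathbf A^b(\mathbf p)\cdot\mathbf A^c(\mathbf q),\\
(WG_0W\varphi)^a&=g^2\int_p\int_q(T_3f)^{abc}\,\frac{\mathbf q\cdot\mathbf A^b(\mathbf p)\;\mathbf w\cdot\mathbf A^c(\mathbf q)}{q^2}.
\end{aligned}\tag{22}$$
Because $\sum_iT_if=0$, the Hermitian product of $T_if$ and $T_jf$ is $C_G^2$ for $i=j$ and $-C_G^2/2$ otherwise.

### The propagator correction

The one-loop value of (20) is $g^2C_G\int_p{\rm tr}(t_pt_{p'})D_p(\eta^2-2\eta)$. Replace $D_p$ by $\delta D_p=z_1p^{-2\varepsilon}D_p$ and symmetrize in $p,p'$. The factor multiplying the trace becomes
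$$\tfrac12\eta^2(\delta D_p+\delta D_{p'})-\eta(\delta D_p-\delta D_{p'}).$$
Its pole is $-1/\varepsilon$ times the symmetrized factor in $\omega$. At large $p$ it tends to $-(1+4\varepsilon)\eta^2\delta D_p$. So (A2) applies with $h=-(1+4\varepsilon)z_1$, and gives
$$-\hat\omega+\frac1\varepsilon\Big(\frac{26}{27}-\frac{13\pi^2}{72}\Big).\tag{23}$$

### The term $4\langle(W\varphi)G_0\rho_2\rangle$

Equations (9), (11) and (22) give $I=I_3\,(p^2+q^2)/r^2$. There is one subdivergence, at $r\ll p$, where the angular average of $I$ is $(n-1)^2/(4n^2r^3p^3)$.

At finite $K$ the only change in this region is $1/r^2\to1/(\mathbf r+\mathbf K)^2$ in the Coulomb line. The subdivergence therefore multiplies the integrand of $\sigma$. By (A4) and (B5) the contribution is
$$\frac43\hat\sigma+\frac{Y_3}{3\varepsilon}=\frac43\hat\sigma-\frac{10}{27\varepsilon}.\tag{24}$$

### The term $6\langle(WG_0W\varphi)G_0\rho_2\rangle$

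The reducible contraction is $-6\sigma\omega$. In the nested contraction the inner loop is parallel to the momentum of $\mathbf E_2$, so it vanishes by transversality. The crossed contraction has no subdivergence, and (22) gives $I=-3I_\times$. The sum is
$$-6\sigma\omega-\frac{12}{27\varepsilon}.\tag{25}$$

### The term $\langle\rho_2G_0\rho_2\rangle$

The reducible contraction is $\omega^2$. The contraction $\langle AA\rangle\langle E_2E_2\rangle$ inserts $\alpha p'^{-2\varepsilon}$ into $\omega$. The exchange contraction has no subdivergence, and at $n=3$ it has $I=c(1+c^2)/(96p^2q^2r^2)$. By (A2) and (A5) the sum is
$$\omega^2+\frac43\hat\omega+\frac{16}{27\varepsilon}-\frac8{27\varepsilon}.\tag{26}$$

### The cubic term $\chi_3$

The part of (20) linear in $\chi_3$ is $2\langle(\xi+\xi'+\mathbf E_2)\cdot\delta\chi_3/\delta\mathbf A\rangle$. Here $\xi'$ is $\xi$ with $\varphi^a$ replaced by $2(G_0W\varphi)^a$. The quadratic part has weight $\sum_{i<j}D_{p_i}D_{p_j}=\mathcal GS^2$.

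Let $J$ be the variation of $\langle A_1A_2A_3\rangle$ under $\delta\mathbf A=\xi+\xi'+\mathbf E_2$. Completing the square gives the contribution
$$-\frac16\int_p\int_q\frac{|J|^2}{\mathcal GS^2}.\tag{27}$$

For $\varphi=\mathbf w\cdot\mathbf x$ write $J=ig^2\mathcal G\sum_i\tau_iT_if$. Put $U_1=(\mathbf w\cdot e_1)(e_2\cdot e_3)$, and cyclically. The variation $\xi$ differentiates (9) along $\delta\mathbf p_1=\mathbf w$, with $\delta e_1=-\mathbf p_1(\mathbf w\cdot e_1)/p_1^2$. Its contribution to $\tau_1$ is
$$U_3-U_2-\frac{p_3^2-p_2^2}{p_1^2}U_1-\Big(\frac1{p_1^2}+\frac1{Sp_1}\Big)(\mathbf w\cdot\mathbf p_1)\Gamma.$$
The variations $\mathbf E_2$ and $\xi'$ add $(\mathbf w\cdot\mathbf p_1)\Gamma/2p_1^2$ and $2S(p_3-p_2)U_1/p_1^2$. Altogether
$$\tau_1=U_3-U_2+\kappa_1U_1-\nu_1(\mathbf w\cdot\mathbf p_1)\Gamma,\tag{28}$$
$$\kappa_1=\frac{(p_3-p_2)(S+p_1)}{p_1^2},\qquad\nu_1=\frac1{2p_1^2}+\frac1{Sp_1}.$$

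The colour sum produces $\sum\tau_i^2-\sum_{i<j}\tau_i\tau_j$. At $n=3$, summation over polarizations and three orthogonal directions of $\mathbf w$ gives $U_1^2\to2(1+c^2)$ and $U_iU_j\to1+\Pi$ for $i\ne j$, where
$$\Pi=\prod_{i<j}\hat{\mathbf p}_i\cdot\hat{\mathbf p}_j=1-\frac{2\Delta^2\sum p_i^2}{p_1^2p_2^2p_3^2}.$$
The sums containing $\Gamma$ are (10) and (11). The result is $\mathcal M$ plus its two cyclic images, with
$$\begin{aligned}
\mathcal M={}&5+\Pi+2\kappa_1^2(1+c^2)-(1+\Pi)\kappa_2\kappa_3\\
&+\frac{8\Delta^2B}{r^2}\big[\kappa_1(\nu_2-\nu_3)-3(\nu_2+\nu_3)\big]+\Sigma\,(\nu_1^2r^2-\nu_2\nu_3\,pq\,c).
\end{aligned}\tag{29}$$
By symmetry we may take $I=-\mathcal G\mathcal M/6S^2$.

We also need the subdivergence of (27) at finite $K$ and general $n$. Let leg 1 have momentum $\mathbf p'=\mathbf p+\mathbf K$, and let the other two have momenta close to $\pm\mathbf q$, with $q$ large. To leading order,
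$$J=g^2(T_1f)\frac{e_2\cdot e_3}{2q^3}\,\mathbf q\cdot\big[(1-\eta)D_pt_p-D_{p'}+2D_{p'}(1-t_p)\big]e_1.$$
The three terms come from $\xi+\mathbf E_2$ on leg 1, from $\xi$ on legs 2 and 3, and from $\xi'$. Since $(1-\eta)D_p=(1+\eta)D_{p'}$, the bracket equals $D_{p'}[\eta t_p+(1-t_p)]$. The three equivalent regions of (27) thus have the integrand
$$-g^4C_G^2\,\frac{n-1}{8nq^3}\,D_{p'}\Big[\eta^2{\rm tr}(t_pt_{p'})+\frac{\mathbf Kt_{p'}\mathbf K}{p^2}\Big].\tag{30}$$
This is proportional to the integrand of $\omega+\sigma$, and has the dependence on $n$ required for (A4). With (B6), the contribution is
$$-\frac13(\hat\sigma+\hat\omega)-\frac{Y_4}{12\varepsilon}=-\frac13(\hat\sigma+\hat\omega)+\frac1\varepsilon\Big(\frac{241}{27}-\frac{71\pi^2}{72}\Big).\tag{31}$$

### The sum

In the sum of (23)–(26) and (31) the terms in $\hat\omega$ cancel, leaving
$$P(0,K)=-a\omega+a^2\Big[\omega^2-6\sigma\omega+\hat\sigma+\frac1\varepsilon\Big(\frac{253}{27}-\frac{7\pi^2}6\Big)\Big].\tag{32}$$

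## 6. The propagators to order $g^4$

### The $A_0A_0$ propagator at zero frequency

Up to finite terms $\hat\sigma=\frac38\sigma^2$. The coefficient of $a^2$ in $V+P$ is therefore $(3\sigma-\omega)^2+17/(3\varepsilon)$, and
$$\frac1{a(V+P)}=\frac1a-\frac{11}{3\varepsilon}-\frac{17a}{3\varepsilon}+\text{finite}.\tag{33}$$
The dependence on $K$ is restored by $a\to aK^{-2\varepsilon}$. So $g^2D_{00}(0,K)$ is made finite through two loops by the substitution
$$\frac1a=\frac1{a_R}+\frac{\beta_0}\varepsilon+\frac{\beta_1a_R}{2\varepsilon},\qquad\beta_0=\frac{11}3,\quad\beta_1=\frac{34}3.\tag{34}$$
This is the standard coupling renormalization [10], for which $da_R/d\ln\mu^2=-\beta_0a_R^2-\beta_1a_R^3$. The two brackets in (2) are twice the explicit simple poles of (19) and (32).

### The instantaneous and ghost propagators

The logarithms of (18) and (19) are
$$\ln d=a\sigma+a^2\Big(\frac{11}3\hat\sigma+\frac{s_d}\varepsilon\Big),\qquad\ln V=3a\sigma+a^2\Big(11\hat\sigma+\frac{s_V}\varepsilon\Big),$$
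where $s_d$ and $s_V$ are the explicit residues in those equations. After the substitution (34), the terms in $(\ln K)/\varepsilon$ cancel. In each case the remaining poles are
$$\frac{\gamma_0a_R}\varepsilon+a_R^2\Big(\frac s\varepsilon-\frac{\beta_0\gamma_0}{2\varepsilon^2}\Big),\tag{35}$$
with $\gamma_0=4/3$ for $d$ and $\gamma_0=4$ for $V$. Both functions therefore renormalize multiplicatively through two loops. Their anomalous dimensions are $\gamma_0a_R+\gamma_1a_R^2$, with $\gamma_1=2s$.

### The transverse propagator

Here we use the published renormalization properties of the Coulomb gauge [14]. The field $A_i$ renormalizes multiplicatively and the ghost-gluon vertex is not renormalized, so $g^2zd^2$ is a renormalization-group invariant. It follows that $\gamma_j^{(z)}=\beta_j-2\gamma_j^{(d)}$. Only the entry $\gamma_1^{(z)}$ below relies on this input.

### The results

Write each $\overline{\rm MS}$ form factor as $\Phi=1+a_R[c_\Phi-\gamma_0\ln(4K^2/\mu^2)]+O(a_R^2)$. The coefficients are:

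| $\Phi$ | $\gamma_0$ | $c_\Phi$ | $\gamma_1$ |
|---|---|---|---|
| $V$ | $4$ | $\frac{28}3$ | $\frac{7\pi^2}3-\frac{200}{27}$ |
| $d$ | $\frac43$ | $\frac{28}9$ | $\frac{17\pi^2}{18}-\frac{148}{27}$ |
| $z$ | $1$ | $\frac{13\pi^2}{12}-\frac{73}9$ | $\frac{602}{27}-\frac{17\pi^2}9$ |

Let $\bar a$ be the $\overline{\rm MS}$ coupling at $\mu=2K$. The renormalization-group equation gives $d\ln\Phi/d\ln K^2=-\gamma_0\bar a-(\gamma_1+\beta_0c_\Phi)\bar a^2+O(\bar a^3)$. Explicitly,
$$\boxed{\begin{aligned}
\frac{d\ln V}{d\ln K^2}&=-4\bar a-\Big(\frac{7\pi^2}3+\frac{724}{27}\Big)\bar a^2+O(\bar a^3),\\
\frac{d\ln d}{d\ln K^2}&=-\frac43\bar a-\Big(\frac{17\pi^2}{18}+\frac{160}{27}\Big)\bar a^2+O(\bar a^3),\\
\frac{d\ln z}{d\ln K^2}&=-\bar a-\Big(\frac{25\pi^2}{12}-\frac{67}9\Big)\bar a^2+O(\bar a^3).
\end{aligned}}\tag{36}$$
Once a form factor is normalized at one momentum, (36) determines it completely through two loops.

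## 7. Discussion

Integrating the first line of (36) gives the short-distance behaviour of the colour-Coulomb potential,
$$V(K)\propto\bar a^{12/11}\Big[1+\Big(\frac{7\pi^2}{11}+\frac{4292}{1089}\Big)\bar a+\dots\Big].\tag{37}$$
The exponent involves only one-loop coefficients, like those discussed in [5]. The correction requires the two-loop result.

In four dimensions $D_{00}$ has no limit as $k_0\to\infty$ at fixed order [2], [6]. To define an invariant instantaneous part, Cucchieri and Zwanziger assumed in their eq. (4.8) that it is enough to add $K$-independent terms to $g^2V$. They noted that higher orders might require more. Their assumption would make $\partial(aV)/\partial\ln K^2$ finite. By (34) and (35) this derivative contains the pole $-4a_R^3/(3\varepsilon)$, so the assumption fails at two loops.

Massless quarks enter $d$ and $V$ at this order only through $z_1$. The frequency integral replaces $\ln k^2$ in the usual quark loop by $\ln4K^2$. This adds $-\frac{4T_Fn_f}{3C_G}(\frac1\varepsilon-\frac13)$ to (13), for which (A2) gives $s=0$. Hence the anomalous dimensions of $d$ and $V$ are independent of $n_f$ through two loops.

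Besides (34), there is a separate check of Section 4. With $n=4-2\varepsilon$, $D_p=1/p^2$ and $\mathcal G=(pqr)^{-2}$, its graphs describe the Landau gauge ghost. The known one-loop insertions give $s=91/192$, and the integrands (16) and (17) give $3/128$ and $63/128$. Twice the sum is $95/48$, the known two-loop coefficient [15].

We have not evaluated the $K$-independent two-loop constants in the $\overline{\rm MS}$ scheme, or the two-loop dependence on $k_0/K$. The constants drop out of (36) and (37).

## Appendix A

We extract the poles by expanding in the external momentum, as in infrared rearrangement [16].

Let $X$ be $\sigma$ or $\omega$, with integrand $X(\mathbf p)$ and residue $R=4/3$ or $1/3$. At large $p$ its radial measure is $2R_n\,dp/p^{1+2\varepsilon}$, where
$$R_n=\frac{3(n-1)}{2n}R=R\Big(1-\frac\varepsilon3+\dots\Big).$$
Splitting the integral at $p=1$ gives
$$\int X(\mathbf p)\,p^{-2\varepsilon}=X-\frac{R_n}{2\varepsilon}+O(\varepsilon).\tag{A1}$$

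Consider a two-loop term whose inner integral has the pole $h_{-1}X(\mathbf p)/\varepsilon$ for every $\mathbf p$. Suppose that for $p\gg K$, after angular averaging, the inner integral tends to $hp^{-2\varepsilon}X(\mathbf p)$, with $h=h_{-1}/\varepsilon+h_0+\dots$. Its difference from $hp^{-2\varepsilon}X(\mathbf p)$ is then free of poles and integrable. By (A1) the poles of the term are
$$h_{-1}\hat X+\frac s\varepsilon,\qquad s=\frac R2\Big(h_0+\frac{h_{-1}}3\Big).\tag{A2}$$

For an inner integral over triangles set $r=1$, $u=p+q$ and $v=p-q$. The measure (7) becomes
$$2a\,[1+\varepsilon(4\ln2-2)+\dots]\int_1^\infty du\int_{-1}^1dv\;pq\,[(u^2-1)(1-v^2)]^{-\varepsilon}.\tag{A3}$$
Now $\int_1^\infty du\,(u^2-1)^{-\varepsilon}/(u+1)=1/(2\varepsilon)-\ln2+O(\varepsilon)$. A term $\phi(v)/[pq(u+1)]$ therefore integrates to $2a\bar\phi/\varepsilon+O(\varepsilon)$. Here $\bar\phi$ is the $n$-dimensional angular average, with $v$ the cosine of the polar angle.

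Write $\int'$ for $\int du\,dv$ at $n=3$ after subtraction of the asymptotic term proportional to $1/(u+1)$. Then
$$s=4\int' pq\,I\big|_{r=1}\tag{A4}$$
in each of the following cases.

1. There is no subdivergence. The measure is $32a^2pqr\,dp\,dq\,dr$, and the scale integration gives $1/(4\varepsilon)$.
2. The only subdivergence is at $r\ll p$, where the angular average of $I$ is an $n$-independent multiple of $(n-1)^2/(n^2r^3p^3)$. One factor $(n-1)/n$ belongs to $X$. The subtracted term then gives $h\propto1/\varepsilon-1/3$, which adds nothing to $s$ in (A2). The remainder is treated as in the first case.

If $I=\phi(c)/(p^2q^2r^2)$, it is simpler to set $p=1$ and $c=\cos\theta$. Using $\int_0^\infty dq/r^2=\theta/\sin\theta$,
$$s=8\int_0^\pi\theta\,\phi(\cos\theta)\,d\theta.\tag{A5}$$
The integral is $-4/9$ for $\phi=c(1-c^2)$ and $-32/9$ for $\phi=c(1+c^2)$.

## Appendix B

Put $x=1/u$, $\Lambda=\ln\frac{1+x}{1-x}$ and $y=(u^2-1)/(u^2-v^2)$. At $r=1$,
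$$c=1-2y,\qquad pq=\frac{u^2-1}{4y},\qquad16\Delta^2=(u^2-1)(1-v^2).$$
All our integrands are Laurent polynomials in $y$, and the non-positive powers are polynomials in $v$. For $j_m=\int_{-1}^1y^mdv$, direct integration and integration by parts give
$$j_1=\frac{1-x^2}x\Lambda,\qquad j_{m+1}=\frac{1-x^2}{2m}\big[2+(2m-1)j_m\big].\tag{B1}$$

Each integral thus takes the form $Y_k=\int_0^1(\Lambda\mathcal A_k+\mathcal B_k)\,dx$ with rational $\mathcal A_k$, $\mathcal B_k$. The sum is regular at $x=0$, so powers and logarithms of a lower cutoff can be dropped term by term. With $\ell=\ln2$, the required moments are:

| $m$ | $-6$ | $-4$ | $-3$ | $-2$ | $-1$ |
|---|---|---|---|---|---|
| $\int x^m\Lambda$ | $-\frac{11}{50}-\frac25\ell$ | $-\frac19-\frac23\ell$ | $-1$ | $2-2\ell$ | $\frac{\pi^2}4$ |

| $m$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $\int x^m\Lambda$ | $2\ell$ | $1$ | $\frac13+\frac23\ell$ | $\frac23$ | $\frac3{10}+\frac25\ell$ | $\frac{23}{45}$ |

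We also need
$$\int_0^1\frac{\Lambda\,dx}{(1+x)^k}=\frac{\pi^2}{12},\ \frac12,\ \frac5{16}\qquad(k=1,2,3).\tag{B2}$$

### The integral in (12)

At large $u$, $\Sigma/16\Delta^2=n-1+(8n-12+4v^2)/u^2+O(u^{-4})$. Hence
$$\frac{(u+2)\Sigma}{(u+1)^2}=(1-v^2)\Big[(n-1)u+\frac{6n-10+4v^2}{u+1}+O(u^{-2})\Big].$$
The first term integrates to zero with the measure (A3). The second term of (12), divided by $a$, is therefore
$$\frac1{4n\varepsilon}\Big(6n-10+\frac4{n+2}\Big)+\frac{Y_1}8=\frac{11}{15\varepsilon}-\frac{109}{225}+\frac{Y_1}8,$$
where $Y_1=\int'\big[(u+2)\Sigma/(u+1)^2-2u(1-v^2)\big]$. For this integral
$$\begin{aligned}
\mathcal A_1&=\frac6{x^6}+\frac{10}{x^4}+\frac{12}{x^3}-\frac{54}{x^2}+\frac{56}x+6-4x-\frac{64}{1+x},\\
\mathcal B_1&=-\frac{12}{x^5}-\frac{24}{x^3}-\frac{24}{x^2}+\frac{1484}{15x}+8-\frac{1664}{15(1+x)},\\
Y_1&=\frac{26\pi^2}3-\frac{17872}{225}.
\end{aligned}\tag{B3}$$
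This gives (13).

### The two-loop integrals

For $Y_2=\int'(1-c^2)B/(u+1)$,
$$\begin{aligned}
\mathcal A_2&=(1-x)\Big(\frac3{x^2}+3-x^2-5x^4\Big),\\
\mathcal B_2&=(1-x)\Big(-\frac6x+\frac{16x}3+10x^3\Big)-\frac{8x}{3(1+x)},\\
Y_2&=\frac{82}9-\frac{3\pi^2}4.
\end{aligned}\tag{B4}$$

For $Y_3=\int'(p^2+q^2)(1-c^2)B/(u+1)$,
$$\begin{aligned}
\mathcal A_3&=(1-x)\Big(\frac{10}{x^4}-2x^2\Big),\\
\mathcal B_3&=(1-x)\Big(-\frac{20}{x^3}-\frac{20}{3x}+4x\Big)-\frac{8x}{1+x},\\
Y_3&=-\frac{10}9.
\end{aligned}\tag{B5}$$

For $Y_4=\int'2\mathcal M/(u+1)^3$,
$$\begin{aligned}
\mathcal A_4={}&-\frac{25}{x^4}+\frac{21}{x^3}-\frac{12}{x^2}+\frac{74}x+38-70x+72x^2-26x^3-25x^4+25x^5\\
&-\frac{80}{1+x}-\frac{96}{(1+x)^2}+\frac{32}{(1+x)^3},\\
3\mathcal B_4={}&\frac{150}{x^3}-\frac{126}{x^2}+\frac{122}x+442-382x+106x^2+150x^3-150x^4\\
&-\frac{464}{1+x}-\frac{952}{(1+x)^2}+\frac{848}{(1+x)^3}-\frac{320}{(1+x)^4},\\
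Y_4={}&\frac{71\pi^2}6-\frac{964}9.
\end{aligned}\tag{B6}$$
Separately, $5+\Pi$ and the four following terms of (29) contribute to $Y_4$, in order,
$$3\pi^2-27,\quad\frac{170-16\pi^2}3,\quad\frac{49-3\pi^2}9,\quad\frac{168\pi^2-1688}9,\quad\frac{272-25\pi^2}6.$$
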